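\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\H{\mathcal{H}}
\def\Y{\mathcal{Y}}
\def\la{\langle}
\def\ra{\rangle}

\title{Inner horizons and the mountain pass problem for MOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study whether the trapped region of an initial data set contains a second, inner, marginally outer trapped surface (MOTS). In a mean convex, outer untrapped domain without closed minimal hypersurfaces, we show that a compact trapped region forces the existence of an inner MOTS in the sense of integral varifolds. We then show that no smooth embedded one need exist: there are asymptotically flat data on $\R^3$, satisfying the dominant energy condition, whose only closed embedded MOTS is a strictly stable sphere. We also construct data on flat tori with no closed immersed MOTS at all. Hence the Almgren--Pitts existence theorem does not extend to MOTS.
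\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $(M^{n+1},g,K)$, $n\ge2$, be an initial data set, that is, a connected Riemannian manifold with a symmetric $2$-tensor $K$. A hypersurface $\Sigma$ with unit normal $\nu$ has null mean curvature
\[
\theta^+=H+P,\qquad H=\dvg_\Sigma\nu,\qquad P=P(\nu)=\tr K-K(\nu,\nu).
\]
It is a \emph{marginally outer trapped hypersurface} (MOTS) if
\[\tag{$*$} H+P=0.\]
The boundary of a domain is \emph{outer trapped} if $\theta^+<0$ for the outward normal, and \emph{outer untrapped} if $\theta^+>0$. A MOTS is \emph{strictly stable} if some outward variation makes $\theta^+$ positive to first order \cite{AMS}. The dominant energy condition is the inequality $R_g+(\tr K)^2-|K|^2\ge2|\dvg(K-(\tr K)g)|$.

The existence theory for $(*)$ rests on barriers. Building on the analysis of Jang's equation by Schoen and Yau \cite{SY}, Andersson and Metzger \cite{AM} and Eichmair \cite{E} found a stable MOTS between an outer trapped hypersurface and an outer untrapped one enclosing it. Bourni and Moore \cite{BM} constructed a weak solution of the null mean curvature flow $\partial_tF=-(H+P)\nu$ starting from a mean convex, outer untrapped boundary, and obtained a generalized MOTS as its limit. Roesch and Scheuer \cite{RS} located MOTS by a flow in a null hypersurface.

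These methods are suited to the outer horizon of a black hole. In gravitational collapse and in mergers, however, MOTS are seen to form in pairs, a stable outer one and an unstable inner one; see \cite{BCO} and the references there. Jang's equation need not detect the inner one, even in spherical symmetry \cite{Wi}. There is a simple reason to expect an inner horizon. Small spheres vanish under null mean curvature flow, while an outer trapped domain expands, and a stationary solution should separate these two behaviors.

If $K$ is pure trace, then $(*)$ is variational and this expectation is the mountain pass principle. For $K=0$ it leads to the Almgren--Pitts theorem \cite{P}. Zhou and Zhu \cite{ZZ1,ZZ2} and Bellettini and Wickramasekera \cite{BW} extended that theorem to prescribed mean curvature. In particular, for $2\le n\le6$, every closed $(M,g,hg)$ with $h$ constant, generic, or of one sign contains a closed immersed MOTS. For general $K$ no such functional is available, and we know of no earlier general existence or non-existence theorem of this type.

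The main results of this work are that the mountain pass principle holds for weak solutions of $(*)$, in the absence of minimal hypersurfaces, and that it is false for smooth ones.

\begin{Theorem}\label{exist}
Let $2\le n\le 6$ and let $\Omega\subset M$ be a smooth compact domain with strictly mean convex, outer untrapped boundary. Assume that $\Omega$ contains no closed embedded minimal hypersurface. Let $D\neq\emptyset$ be a smooth compact domain in the interior of $\Omega$ with outer trapped boundary. Then there is a weak MOTS $(V,E)$ in $\Omega$ (see Definition~\ref{weak}) such that $V$ is not stationary, $E\ne\emptyset$ and $D\not\subset E$.

If $D$ lies in a compact domain $\Omega_0\subset\operatorname{int}\Omega$ bounded by a strictly stable MOTS, then we can arrange that $E\cup\spt V\subset\Omega_0$.
\end{Theorem}

The MOTS produced by the barrier method encloses $D$, so the solution in Theorem~\ref{exist} is a different one.

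\begin{Theorem}\label{hole}
There is a smooth initial data set $(\R^3,g,K)$ with the following properties.
\begin{enumerate}[(i)]
\item It satisfies the dominant energy condition, and outside a compact set it is a time-symmetric Schwarzschild end.
\item Allowing either choice of normal, it contains exactly one closed embedded MOTS. This is a strictly stable sphere.
\item It contains domains $D\subset\Omega$ satisfying the hypotheses of Theorem~\ref{exist}. No weak MOTS with $D\not\subset E$ has a smooth embedded surface as its support.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{torus}
Let $n\ge2$, $\lambda\in\R$, and let $g$ be the standard flat metric on the torus $T^{n+1}$. There are tensors $K$, arbitrarily close to $\lambda g$ in $C^\infty$, such that $(T^{n+1},g,K)$ satisfies the dominant energy condition strictly and contains no closed immersed MOTS.
\end{Theorem}

\begin{Definition}\label{weak}
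A weak MOTS is a pair $(V,E)$, where $V\neq0$ is an integral $n$-varifold with compact support $S$, and $E$ is a relatively compact set of finite perimeter which is a union of components of $M\setminus S$, such that
\begin{itemize}
\item $\delta V(X)=-\int_{\partial^*E}P(\nu_E)\la X,\nu_E\ra\,d\H^n$ for all vector fields $X$, where $\nu_E$ is the outward normal;
\item $V$ has multiplicity one at $\H^n$-a.e.\ point of $\partial^*E$ where $P(\nu_E)\ne0$.
\end{itemize}
\end{Definition}

\begin{Remark}[on Definition~\ref{weak}]
The generalized mean curvature of $V$ satisfies $H+P=0$ a.e.\ on $\partial^*E$ and vanishes a.e.\ elsewhere. By Allard's theorem \cite{Al} and Schauder theory, $S$ is a smooth MOTS near each point of $\partial^*E$ of density one. If $V$ is not stationary, such points exist.
\end{Remark}

We prove Theorem~\ref{exist} in Sections~\ref{reg} and~\ref{limit}, by applying degree theory to an Allen--Cahn regularization of $(*)$. There is no min-max value to bound the area, and the main step is an a-priori area estimate that exploits the identity $P(-\nu)=P(\nu)$.

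For the other two theorems we must exclude MOTS of arbitrary area and topology. In Section~\ref{sym} we show that, for generic data with a circle symmetry, \emph{every} closed MOTS is symmetric (Theorem~\ref{inherit}). This leaves ordinary differential equations, which we study in Sections~\ref{closed} and~\ref{bh}.

\medskip
\noindent{\bf Remarks on further directions.}
We do not know whether Theorem~\ref{exist} holds in the presence of minimal hypersurfaces, and we do not estimate the size of the singular set. The data in Theorems~\ref{hole} and~\ref{torus} are symmetric and are not vacuum, so smooth existence remains open for vacuum data and for generic data. Theorem~\ref{hole} extends to surfaces that touch themselves (Remark~\ref{touch}), but says nothing about surfaces that cross themselves, such as those observed in \cite{PK}.

\section{Elliptic regularization}\label{reg}

In this section and the next we assume the hypotheses of Theorem~\ref{exist}. Fix a smooth compact domain $\Omega'\subset\operatorname{int}\Omega$ with outer untrapped boundary and with $D$ in its interior. Changing the data outside $\Omega$, we may take $M$ to be closed.

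Extend $P$ to $TM$ by $P(q)=|q|\tr K-K(q,q)/|q|$. This function is even, Lipschitz and positively $1$-homogeneous in $q$. With $W(u)=\frac12(1-u^2)^2$, we study
\[\tag{$*_\e$}
\mathcal M_\e(u):=\Delta u-\e^{-2}W'(u)-P(\nabla u)=0.
\]
The maximum principle gives $|u|\le1$ for every solution.

We use barriers of the kind introduced in \cite{ESS}. Let $d$ be the signed distance to the boundary of a domain, positive inside, and let $q=\tanh((d-s)/\e)$ with $s\in\R$. Where $d$ is smooth we have $\Delta d-P(\nabla d)=-\theta^+$, with $\theta^+$ computed on the level sets of $d$. Hence
\begin{equation}\label{bar}
\mathcal M_\e(q\pm\e^2)=-\e^{-1}(1-q^2)\theta^+\mp\bigl(4-6(1-q^2)\bigr)+O(\e^2).
\end{equation}
For small $\e$, therefore, $q+\e^2$ is a strict supersolution where $\theta^+\ge c>0$, and $q-\e^2$ is a strict subsolution where $\theta^+\le-c$.

Extend the signed distances to $\partial D$ and $\partial\Omega'$ from thin collars to smooth functions $d_D,d_{\Omega'}$ with no further zeros, and set
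\[
u_-=\tanh(d_D/\e)-\e^2,\qquad u_+=\tanh(d_{\Omega'}/\e)+\e^2.
\]
Outside the collars $\mathcal M_\e(u_\pm)=\mp4+o(1)$. So for small $\e$ these are a strict subsolution and a strict supersolution on all of $M$, and $u_-<u_+$.

\begin{Lemma}[Existence for $(*_\e)$]\label{three}
For small $\e$ there is a solution $u=u_\e<u_+$ of $(*_\e)$ such that $\max u\ge-\frac12$, and $u\le u_-$ at some point.
\end{Lemma}
\begin{proof}
This is Amann's three solutions argument \cite{Am}. Take $\Lambda$ so large that $\Lambda v-\e^{-2}W'(v)$ is increasing on $[-2,2]$. For $v\in C^0(M)$ let $Tv$ be the solution $u$ of
\[
-\Delta u+P(\nabla u)+\Lambda u=\Lambda v-\e^{-2}W'(v).
\]
Since $P$ is Lipschitz, this equation is uniquely solvable and has a comparison principle, and $T$ is continuous and compact on $C^0(M)$. The constant $-2$ is a strict subsolution of $(*_\e)$, and $-\frac12$ is a strict supersolution. Hence $T$ maps the closure of each of the convex open sets
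\[
O=\{-2<v<u_+\},\quad O_1=O\cap\{v<-\tfrac12\},\quad O_2=O\cap\{v>u_-\}
\]
into that set. The Leray--Schauder degree of $I-T$ is thus $1$ on each. As $O_1\cap O_2=\emptyset$, there is a fixed point in $O\setminus(O_1\cup O_2)$.
\end{proof}

We now derive estimates for $u$ that are uniform in $\e$. Put
\[
e=\frac\e2|\nabla u|^2+\frac{W(u)}\e,\quad \xi=\frac\e2|\nabla u|^2-\frac{W(u)}\e,\quad \nu=-\frac{\nabla u}{|\nabla u|},
\]
and $\Psi(u)=\int_{-1}^u(1-s^2)\,ds$. Multiplying $(*_\e)$ by $\e\la X,\nabla u\ra$ and integrating gives
\begin{equation}\label{var}
\int_M\e|\nabla u|^2\bigl(\dvg_{\nu^\perp}X+P(\nu)\la X,\nu\ra\bigr)-\xi\dvg X=0
\end{equation}
for every $C^1$ vector field $X$. Factoring $2\e\xi=\e^2|\nabla u|^2-2W$ gives
\begin{equation}\label{psi}
\bigl|\e|\nabla u|\nabla u-\nabla\Psi(u)\bigr|\le2|\xi|.
\end{equation}
If $|u|\ge\frac34$ on a fixed open set, then $\Delta(1-|u|)\ge2\e^{-2}(1-|u|)-C|\nabla u|$ there. Comparison with exponentials and interior estimates yield
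\begin{equation}\label{decay}
1-|u|+e\le C\exp(-c/\e)\quad\text{on compact subsets of that set.}
\end{equation}
This applies in particular to $M\setminus\Omega'$.

\begin{Lemma}[Gradient estimate]\label{modica}
We have $\xi\le C\e$.
\end{Lemma}
\begin{proof}
We follow Modica \cite{Mo}. In the metric $\e^{-2}g$ the equation reads $\Delta u=W'+\e P(\nabla u)$, and both the Ricci tensor and the derivatives of the coefficients of $\e P$ are $O(\e^2)$. Let $G(u)=A\e^2(2-u^2)$ and suppose that $\frac12|\nabla u|^2-W-G$ has a positive maximum. There $\nabla u\ne0$, so $u$ is smooth nearby, and $\nabla^2u(\nabla u)=(W'+G')\nabla u$. In particular $|\nabla^2u|^2\ge(W'+G')^2$. In Bochner's formula the two terms $\e(W'+G')P(\nabla u)$ cancel, by homogeneity of $P$, leaving
\[
0\ge G'(W'+G')+(2A-C)\e^2|\nabla u|^2.
\]
Since $G'W'\ge0$, this is impossible if $2A>C$.
\end{proof}

The next lemma is where the assumption on minimal hypersurfaces enters. Its use below is modeled on White's study of area blow-up sets \cite{W16}. The additional field $Y$ removes the forcing term.

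\begin{Lemma}\label{field}
Let $S\subset\operatorname{int}\Omega$ be compact and non-empty. There are $C^1$ vector fields $X,Y$ on $M$ and a continuous function $\beta\ge0$, not identically zero on $S$, such that on a neighborhood of $S$
\[
\dvg_{\nu^\perp}X+P(\nu)\la X,\nu\ra-\la Y,\nu\ra\ge\beta\ \text{ for all unit }\nu,\qquad \dvg X\ge2|Y|+\beta.
\]
\end{Lemma}
\begin{proof}
We claim that there are $x_0\in S$ and a smooth $f$ such that $f|_S$ has a local maximum at $x_0$, $\nabla f(x_0)\ne0$, and $\tr_{\nabla f^\perp}\nabla^2f(x_0)>0$. If not, the constant family $t\mapsto S$ is a weak set flow for mean curvature, by the barrier definition in \cite{HW}. It is then contained for all time in the level-set flow of $\Omega$. But for $n\le6$ the level-set flow of a compact mean convex domain either vanishes in finite time or converges to a set whose boundary is a smooth closed minimal hypersurface \cite[Theorem 11.1]{W00}. This proves the claim.

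We may assume that $f(x_0)=0$ and, subtracting $\dist(\cdot,x_0)^4$, that the maximum is strict. Let $N=\nabla f/|\nabla f|$ and $\vartheta=|\nabla f-\la\nabla f,\nu\ra\nu|$. Since $P$ is even, $|P(\nu)-P(N)|\le C\vartheta$. So on a small ball $B$ about $x_0$,
\[
\tr_{\nu^\perp}\nabla^2f+(P(\nu)-P(N))\la\nabla f,\nu\ra\ge2c-C\vartheta,\qquad c>0.
\]
Let $X=\phi(f)\nabla f$ and $Y=P(N)X$, where $\phi(f)=(f+\delta)_+^2$. If $\phi'\ge\Lambda\phi$, the first expression in the lemma is at least $\phi\cdot(\Lambda\vartheta^2+2c-C\vartheta)$, and $\dvg X\ge\phi\cdot(\Lambda|\nabla f|^2-C)$. For large $\Lambda$ both inequalities follow, with $\beta=c\phi$.

Having fixed $\Lambda$, shrink $B$ so that $f\le1/\Lambda$ on $B$ and $f<0$ on $S\cap\overline B\setminus\{x_0\}$. Then take $\delta\le1/\Lambda$ so small that $f<-\delta$ on $S\cap\overline B\setminus\frac12B$. Now $\phi'\ge\Lambda\phi$ on $B$. Multiplying $X,Y,\beta$ by a cut-off function supported in $B$ and equal to $1$ on $\frac12B$ preserves the inequalities near $S$.
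\end{proof}

\begin{Lemma}[Uniform area estimate]\label{area}
We have $\limsup_{\e\to0}\int_Me<\infty$.
\end{Lemma}
\begin{proof}
Otherwise $\int e\to\infty$ along a sequence, and we may assume that $e\,dx/\int e$ converges to a probability measure $\mu$. By \eqref{decay}, $\spt\mu\subset\Omega'$. Apply Lemma~\ref{field} to $\spt\mu$, and let $U$ be the neighborhood it provides. By \eqref{var} and \eqref{psi},
\[
\begin{split}
\int\e|\nabla u|^2\bigl(\dvg_{\nu^\perp}X+P(\nu)\la X,\nu\ra&-\la Y,\nu\ra\bigr)-\xi\dvg X\\
&\le\int2|Y||\xi|-\Psi(u)\dvg Y.
\end{split}
\]
Here $\Psi(u)$ is bounded, $-\xi=|\xi|+O(\e)$ by Lemma~\ref{modica}, and $e\le\e|\nabla u|^2+|\xi|$. Hence $\int_U\beta e\le C+C\int_{M\setminus U}e$. Dividing by $\int e$ gives $\int\beta\,d\mu=0$, a contradiction.
\end{proof}

\section{The limit of solutions to $(*_\e)$}\label{limit}

We pass to the limit along the lines of Hutchinson and Tonegawa \cite{HT}. Let $c_0=\Psi(1)=\frac43$ and $\mu_\e=c_0^{-1}e\,dx$. Along a sequence $\e\to0$ we have $\mu_\e\to\mu$, and we set $S=\spt\mu\subset\Omega'$.

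\begin{Lemma}\label{rect}
The measure $\mu$ is the weight of a non-zero rectifiable $n$-varifold $V$. On each component of $M\setminus S$, along a subsequence, $u$ tends to $1$ or to $-1$ at the rate \eqref{decay}. The union $E$ of the components where $u\to1$ has finite perimeter, and
\begin{equation}\label{first}
\delta V(X)=-\int_{\partial^*E}P(\nu_E)\la X,\nu_E\ra\,d\H^n.
\end{equation}
\end{Lemma}
\begin{proof}
Radial fields in \eqref{var}, together with Lemma~\ref{modica}, give for $r\le r_1(M,g)$
\begin{equation}\label{mono}
\frac d{dr}\Bigl(\exp(Cr)\,r^{-n}\int_{B_r(x)}e\Bigr)\ge r^{-n-1}\int_{B_r(x)}|\xi|-C\e.
\end{equation}
If $|u(x)|\le1-s$, then $\mu_\e(B_\e(x))\ge c(s)\e^n$, since $\e|\nabla u|\le C$. By \eqref{mono}, for small $\e$,
\begin{equation}\label{lower}
\mu_\e(B_r(x))\ge c(s)r^n\quad\text{if }|u(x)|\le1-s,\ \e\le r\le r_1.
\end{equation}
By \eqref{lower} and \eqref{decay}, the sets $\{|u|\le\frac34\}$ converge to $S$ in the Hausdorff distance. They are non-empty by Lemma~\ref{three}. This gives $S\neq\emptyset$, the convergence off $S$, and $\mu(B_r(x))\ge cr^n$ for $x\in S$. In particular $\H^n(S)<\infty$. Thus $\Psi(u)\to c_0\chi_E$ in $L^1$, and $E$ has finite perimeter because $|\nabla\Psi(u)|\le e$.

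Any limit $\xi_\infty$ of the measures $|\xi|\,dx$ satisfies $\xi_\infty\le c_0\mu$, and $\int_0^{r_1}r^{-n-1}\xi_\infty(B_r(x))\,dr<\infty$ by \eqref{mono}. Its lower density with respect to $\mu$ therefore vanishes on $S$, so $\xi\to0$ in $L^1$.

Let $\widetilde V$ be a limit of the measures $c_0^{-1}\e|\nabla u|^2dx\otimes\delta_{\nu(x)}$ on the unit tangent bundle, and $V$ the associated unoriented varifold. Its weight is $\mu$, and \eqref{var} gives $\delta V(X)=-\int P(\nu)\la X,\nu\ra\,d\widetilde V$. By Allard's rectifiability theorem \cite{Al}, $V$ is rectifiable. So over $\mu$-a.e.\ point, $\widetilde V$ is carried by two opposite normals, on which $P$ takes the same value. Finally \eqref{psi} gives $\int\la X,\nu\ra\,d\widetilde V=\int_{\partial^*E}\la X,\nu_E\ra\,d\H^n$ for smooth $X$, hence for bounded Borel $X$. This proves \eqref{first}.
\end{proof}

\begin{Lemma}\label{integral}
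The varifold $V$ is integral.
\end{Lemma}
\begin{proof}
Consider a point where $V$ has a tangent plane, with multiplicity $\Theta$. Take normal coordinates $(y,z)\in\R^n\times\R$ in which the plane is $\{z=0\}$. After rescaling and passing to a diagonal sequence, we have solutions of $(*_\e)$ with $\e\to0$, for data converging to the Euclidean metric and $K=0$. Moreover $e\,dx$ converges to $c_0\Theta$ times the area measure of $\{z=0\}$, and
\[
h:=\e|\nabla_yu|^2+|\xi|\to0\quad\text{in }L^1_{\rm loc}.
\]

Let $f(y)=\int e\,\chi(z)\,dz$, where $\chi$ is a cut-off function in $(-2,2)$ equal to $1$ on $[-1,1]$. We first show, as in Allard's constancy lemma \cite{Al2}, that $f\to c_0\Theta$ locally in measure. Horizontal fields in \eqref{var} give $\nabla f=\dvg A+b$ with $A,b\to0$ in $L^1_{\rm loc}$. For a cut-off function $\zeta(y)$ it follows that
\[
\zeta f=\Delta^{-1}\dvg\dvg(\zeta A)+\Delta^{-1}\dvg b',
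\]
where $b'$ is bounded in $L^1$ and supported in $\spt\zeta$. The first term tends to zero in distributions, and in measure by the weak $L^1$ estimate for singular integrals. The second is precompact in $L^1_{\rm loc}$, so it converges in $L^1_{\rm loc}$ to $c_0\Theta\zeta$.

Next fix $s\in(0,\frac12)$. Let $\gamma(u)=su/(1-s)$ for $|u|\le1-s$, and $\gamma(u)=\operatorname{sign}u-u$ otherwise. Then $-\gamma W'\ge0$, and $-\gamma W'\ge W$ for $|u|\ge1-s$. Testing $(*_\e)$ with $\e\gamma(u)$ times a cut-off function gives $\int_{\{|u|\ge1-s\}}e\le Cs+o(1)$ on compact sets.

We can therefore choose points $y_\e$ in the unit ball such that
\begin{itemize}
\item $f(y_\e)\to c_0\Theta$;
\item the local maximal function of $\int_{-2}^2h\,dz$ at $y_\e$ tends to zero;
\item on the segment $\{y_\e\}\times(-2,2)$, the integral of $e$ over $\{|u|\ge1-s\}$ is at most $C's$.
\end{itemize}
Points of the segment with $|u|<1-s$ tend to $\{z=0\}$, by \eqref{lower}. Rescale by $\e^{-1}$ about any sequence of such points. A subsequence converges in $C^2_{\rm loc}$ to an entire solution of $\Delta v=W'(v)$. By the second property $\nabla_yv=0$ and $v_z^2=2W(v)$, so $v=\pm\tanh(z-z_0)$. Each component of $\{|u|<1-s\}$ in the segment thus contributes $c_0+O(s)+o(1)$ to $f(y_\e)$, uniformly. Hence $\Theta$ is within $C''s$ of an integer, and we let $s\to0$.
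\end{proof}

On a sheet of $\partial^*E$ of multiplicity $\Theta$, \eqref{first} only says that $\Theta H+P=0$. We recover $(*)$ by comparison; cf.\ \cite{RT} for forcing terms independent of the normal.

\begin{Lemma}\label{visc}
Let $x\in S$ lie on the boundary of a smooth domain. If near $x$ the closed domain contains $E\cup S$, then its boundary has $\theta^+(x)\le0$. If near $x$ the open domain is contained in $E$, then $\theta^+(x)\ge0$.
\end{Lemma}
\begin{proof}
The second statement is the first for $(-u,-K)$. Suppose that the first fails. After bending the boundary slightly, its signed distance $d$ is smooth on a small closed ball $B$ about $x$, is positive on $(E\cup S)\cap B\setminus\{x\}$, and has level sets with $\theta^+\ge c>0$. Take $s_0>0$ with $d>2s_0$ on $(E\cup S)\cap\partial B$.

By \eqref{bar}, the functions $v_s=\tanh((d-s)/\e)+\e^2$, $s\le s_0$, are strict supersolutions in $B$. They exceed $u$ on $\partial B$: where $d\ge2s_0$ we have $v_s>1$, and elsewhere \eqref{decay} applies. For very negative $s$ they exceed $u$ in $B$. Increasing $s$, we get $u<v_{s_0}$ in $B$. So $u\to-1$ uniformly near $x$, contradicting $x\in S$.
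\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
We use two facts about integral varifolds of bounded mean curvature, which apply after an isometric embedding of $M$ in Euclidean space. First, $V$ is covered a.e.\ by countably many $C^2$ submanifolds whose mean curvature agrees a.e.\ with that of $V$ \cite[Theorem 4.8]{Me}. Second, as a consequence,
\[
r^{-n}\int_{B_r(x)}\dist(y-x,T_xV)^2\,d\mu(y)=O(r^4)
\]
at a.e.\ $x$ \cite[Theorem 3.1]{Sc}. Affine functions have bounded Laplacian on $V$, so the mean value inequality improves this to $\dist(y-x,T_xV)=O(|y-x|^2)$ for $y\in S$.

Let $N$ be one of these submanifolds, projected into $M$. Almost all of $S\cap N$ is covered by the sets
\[
A_k=\{x\in S\cap N:\dist(y,N)\le k|y-x|^2\text{ for all }y\in S\cap B_{1/k}(x)\}.
\]
If $x\in A_k$ is a density point of $A_k$ in $N$, then each $y\in S$ lies within $o(|y-x|)$ of $A_k$, and so $\dist(y,N)=o(|y-x|^2)$. Suppose also that $x\in\partial^*E$. Bending $N$ at $x$ by an arbitrarily small quadratic term, to either side, produces domains as in the two cases of Lemma~\ref{visc}. Hence $H+P=0$ a.e.\ on $\partial^*E$. Since also $\Theta H+P=0$, we have $\Theta=1$ a.e.\ on $\partial^*E\cap\{P\ne0\}$. Thus $(V,E)$ is a weak MOTS.

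Adding the inequalities of Lemma~\ref{field} for $\nu$ and $-\nu$ gives $\dvg_{\nu^\perp}X\ge\beta$ on $S$. So $V$ is not stationary, and $E\ne\emptyset$ by \eqref{first}. If $D\subset E$, then \eqref{decay} gives $u>1-\e^2>u_-$ on a fixed neighborhood of $D$, while $u_-<-1\le u$ outside it. This contradicts Lemma~\ref{three}.

Finally, given $\Omega_0$, we take $\Omega'$ to be the union of $\Omega_0$ and a collar foliated by outer untrapped hypersurfaces. By Lemma~\ref{visc}, $E\cup S$ meets none of them.
\end{proof}

\section{MOTS in symmetric initial data sets}\label{sym}

Suppose that $S^1$ acts effectively on $M$, preserving $g$ and $K$, with Killing field $Z$. Let $U$ be an invariant, relatively compact open set. Let $\Y$ be the Fr\'echet space of smooth invariant vector fields supported in $\overline U$. For $Y\in\Y$ set
\[
K_Y=K+\tfrac1n\la Z,Y\ra g-\tfrac12(Z^\flat\otimes Y^\flat+Y^\flat\otimes Z^\flat).
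\]
The null mean curvature with respect to $K_Y$ is
\begin{equation}\label{thetaY}
\theta^+_Y=\theta^++\la Z,\nu\ra\la Y,\nu\ra .
\end{equation}
We call a hypersurface \emph{invariant} if $Z$ is tangent to it. For such hypersurfaces $\theta^+_Y=\theta^+$.

\begin{Theorem}\label{inherit}
Let $n\ge2$. For $Y$ in a residual subset of $\Y$, every closed connected immersed MOTS of $(M,g,K_Y)$ that meets $U$ is invariant.
\end{Theorem}

A non-invariant MOTS has the Jacobi field $\la Z,\nu\ra$. This was used in \cite{AMS,BCM} to show that it is not strictly stable. To remove it altogether we need a transversality argument among invariant data. As in other equivariant problems (compare Petri's condition in \cite{We}), the difficulty is that the contributions of different sheets over one orbit may cancel. We exclude this by differentiating the cancellation identity once more, using the following variant of the Sard--Smale theorem \cite{Sm}.

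\begin{Lemma}\label{sard}
Let $\mathcal O$ be an open subset of a separable Banach space. Let $F(x,Y)=F_0(x)+F_1(x)Y$ map $\mathcal O\times\Y$ to a Banach space, smoothly in $x$ and affinely in $Y$. Assume that $D_xF$ is Fredholm at each zero of $F$ and that, for some $m$,
\[
\|F_1(x)Y\|+\|D_x(F_1(x)Y)\|\le C\|Y\|_{C^m}
\]
locally uniformly in $x$. Let $G_1,G_2,\dots$ be smooth real functions on $\mathcal O$. Then the following holds for $Y$ in a residual set. If $F(x,Y)=0$ and all $G_j(x)=0$, then for each $\dot Y$ in the $C^m$ closure of $\Y$ there is $\dot x$ with
\[
D_xF\,\dot x+F_1(x)\dot Y=0,\qquad DG_j\,\dot x=0\ \text{ for all }j.
\]
\end{Lemma}
\begin{proof}
First suppose there are no $G_j$. Fredholm operators have closed range, so it suffices to treat $\dot Y\in\Y$. Let $\mathcal B_d$ be the set of zeros at which $\dim\ker D_xF=d$ and $F_1(x)\Y\not\subset\operatorname{im}D_xF$. We show that its projection to $\Y$ is meager.

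Fix $(x_0,Y_0)\in\mathcal B_d$ and $Y'$ with $F_1(x_0)Y'\notin\operatorname{im}D_xF$. Let $\pi$ be a bounded projection onto $\operatorname{im}D_xF\oplus\R F_1(x_0)Y'$. On a small neighborhood of $(x_0,Y_0)$, the map
\[
(\dot x,\dot t)\mapsto\pi\bigl(D_xF\,\dot x+\dot t\,F_1(x)Y'\bigr)
\]
is onto this space and has a $d$-dimensional kernel. Let $\mathcal Z$ be the set of zeros of $F$ with $\dim\ker D_xF\ge d$ in a smaller closed neighborhood. At a point of $\mathcal Z$ the kernel above must equal $\ker D_xF\times\{0\}$. So over each line $Y+tY'$, the points of $\mathcal Z$ are critical points of $t$ on the smooth $d$-manifold $\{\pi F=0\}$. By Sard's theorem the projection of $\mathcal Z$ to $\Y$ has empty interior.

This projection is also closed. Indeed $\mathcal Z$ is closed, and on a small neighborhood
\[
\|x-x'\|\le C\|F(x,Y)-F(x',Y)\|+C\|\Pi(x-x')\|
\]
with $\Pi$ of finite rank, so the projection is proper on $\mathcal Z$. Countably many such sets $\mathcal Z$ cover $\mathcal B_d$.

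In general, apply this to $(F,G_1,\dots,G_k)$ for each $k$. The sets of solutions $\dot x$ form a decreasing sequence of non-empty finite dimensional affine spaces, so they have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inherit}]
\noindent{\bf Step 1: The residual set.}
Every closed immersed hypersurface with a unit normal is a small normal graph over a member of a fixed countable family. Fix a member $\Sigma$, with area measure $d\mu_0$, and let $k$ be large. Let $\theta(\phi,Y)$ be \eqref{thetaY} for the graph of $\phi$. We apply Lemma~\ref{sard} to
\[
F(\phi,\psi,Y)=\bigl(\theta,\ (D_\phi\theta)^*\psi\bigr)\in H^k\times H^{k-1},\qquad(\phi,\psi)\in H^{k+2}\times H^{k+1},
\]
where the adjoint is taken with respect to $d\mu_0$. Zeros of $F$ are smooth. There the linearization is triangular with elliptic diagonal entries, hence Fredholm. We use the following families $\{G_j\}$.
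\begin{enumerate}[(a)]
\item The empty family.
\item $G_j=\int\psi\la Z,\nu\ra\la Y_j,\nu\ra\,d\mu_0$, with $Y_j$ dense in $\Y$.
\item For each set $O$ in a countable base of $\Sigma$, $G_j=\int Hf_j\,d\mu_0$, with $f_j\in C_c^\infty(O)$ dense in $L^2(O)$.
\end{enumerate}
Take $Y$ in the intersection of the resulting countably many residual sets. Suppose that $\Sigma$ is a closed connected MOTS for $K_Y$ that meets $U$ and is not invariant. Let $L$ be its stability operator, the linearization of $\theta^+_Y$ under normal variations. Then $L\la Z,\nu\ra=0$, so by unique continuation $\la Z,\nu\ra\ne0$ on a dense open set.

\smallskip
\noindent{\bf Step 2: The choice of $\psi$.}
Give the set of germs of oriented MOTS in $M$ the sheaf topology. It is Hausdorff by unique continuation, so the image of $\Sigma$ in it is a compact connected component. We replace $\Sigma$ by this component. Let $\Gamma\subset S^1$ be its stabilizer. Any rotation taking one oriented germ of $\Sigma$ to another belongs to $\Gamma$.

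The group $\Gamma$ is finite. Otherwise it is dense, so the image of $\Sigma$ in $M$ is $S^1$-invariant. It would then have interior points, since $Z$ is somewhere transverse to $\Sigma$.

The operator $L$ is $-\Delta$ plus lower order terms and commutes with $\Gamma$, so it has index zero on $\Gamma$-invariant functions. Its kernel there contains $\la Z,\nu\ra$. Hence there is a non-zero $\Gamma$-invariant density $\psi\,d\mu_0$ annihilating the range of $L$. This gives a zero of $F$. By Lemma~\ref{sard} for the family (a), each $\la Z,\nu\ra\la Y_j,\nu\ra$ is in the range of $L$. So the functions in (b) vanish at this zero.

\smallskip
\noindent{\bf Step 3: Local equations.}
Free orbits are dense. By Sard's theorem, some free orbit in $U$ meets $\Sigma$, and only transversally. Near it take coordinates $(y,z)\in B\times S^1$, with $B\subset\R^n$ a ball and $Z=\partial_z$. Over $B$, $\Sigma$ consists of finitely many graphs $z=u_i(y)$. Let
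\[
\omega_i=dz-du_i,\qquad \nu^\flat=\sigma_i\omega_i/|\omega_i|\ \ (\sigma_i=\pm1),\qquad\psi\,d\mu_0=w_i|\omega_i|^2dy.
\]
The vanishing of the functions in (b) implies
\begin{equation}\label{petri}
\sum_iw_i\omega_i=0\quad\text{on }B.
\end{equation}
On each sheet, $|\omega|^2\theta^+_Y=0$ takes the form
\begin{equation}\label{sheet}
-\sigma a^{jk}(y,Du)u_{jk}+b(y,Du)+\omega(Y)=0,
\end{equation}
where, for covectors $\eta=\eta_jdy^j$,
\[
a(\eta):=a^{jk}\eta_j\eta_k=|\omega|\bigl(|\eta|^2-\eta(\nu)^2\bigr).
\]
The equation for $\psi$ says that $w$ solves the adjoint of the linearization of \eqref{sheet}:
\begin{equation}\label{adj}
-\sigma\partial_{jk}(a^{jk}w)+\partial_l\bigl((\sigma a^{jk}_{p_l}u_{jk}-b_{p_l}+Y^l)w\bigr)=0.
\end{equation}
Note that the third derivatives of $u$ cancel in \eqref{adj}. In the new variables, the system $F=0$ differs from \eqref{sheet}, \eqref{adj} only by invertible factors and multiples of $\theta$ and $d\theta$. So the linearized systems are equivalent.

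We take $\dot Y=f(y)T$, where $f\in C^m_c(B)$ and $T$ is a coordinate vector field. If $(\dot u,\dot w)$ solves the linearized equations, then
\[
-\sigma a^{jk}\dot u_{jk}+\dots=-\omega(T)f,\qquad-\sigma a^{jk}\dot w_{jk}+\dots=-\partial_l(T^lwf).
\]
The omitted terms have order at most one in $\dot u$ in the first equation. In the second they have order at most one in $\dot w$ and two in $\dot u$. Modulo smooth functions, $\dot u$ and $\dot w$ are thus obtained from $f$ by pseudodifferential operators of orders $-2$ and $-1$, with principal symbols
\begin{equation}\label{symb}
-\frac{\sigma\,\omega(T)}{a(\eta)}\qquad\text{and}\qquad-\sqrt{-1}\,\frac{\sigma w\,\eta(T)}{a(\eta)}.
\end{equation}

\smallskip
\noindent{\bf Step 4: No open subset of a sheet is minimal.}
Otherwise, by Lemma~\ref{sard} for a family (c), we can solve the linearized equations for every $f$ with $\dot H=0$ on a fixed open subset of that sheet. The equation $\dot H=0$ is elliptic with smooth coefficients, so $\dot u$ is smooth there. Then so is $\omega(T)f$. For $T=Z$ this is $f$, which is absurd.

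\smallskip
\noindent{\bf Step 5: The sheets cannot cancel.}
By Lemma~\ref{sard} for the family (b), for every $f$ we can solve the linearized equations together with the linearization of \eqref{petri},
\[
\sum_i(\dot w_i\omega_i-w_i\,d\dot u_i)=0.
\]
Modulo smooth functions, the left side is an operator of order $-1$ applied to $f$. This operator maps $C^m_c(B)$ into $C^\infty$. Every non-zero covector lies in the wave front set of some $f\in C^m_c(B)$, so the principal symbol vanishes. By \eqref{symb}, and since $T$ is arbitrary,
\begin{equation}\label{key}
\sum_i\frac{\sigma_iw_i}{a_i(\eta)}\,\eta\wedge\omega_i=0\qquad\text{for all }y\in B,\ \eta\ne0.
\end{equation}

Fix $y$, and group together the sheets whose forms $a_i$ are proportional. The form $|\eta|^2-\eta(\nu_i)^2$ is positive definite. As $n\ge2$, it is irreducible over $\R$ and its largest eigenvalue is $1$. Within a group these forms are therefore equal, so the components of the $\nu_i$ orthogonal to $Z$ agree up to sign. Hence $\omega_i$ takes at most two values in a group. Distinct values are linearly independent, because $\omega_i(Z)=1$.

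Clear denominators in \eqref{key}. The irreducible quadratic belonging to a group must divide the linear expression $\eta\wedge\sum\sigma_iw_i\omega_i/|\omega_i|$, where the sum is over that group. So this expression vanishes for all $\eta$ and, again since $n\ge2$, the sum vanishes. We conclude that
\begin{equation}\label{same}
\sum_{i:\ \omega_i(y)=\omega_1(y)}\sigma_iw_i(y)=0.
\end{equation}

Pass to a smaller ball on which each $\omega_i$ is either identically or nowhere equal to $\omega_1$. If $\omega_i\equiv\omega_1$, the two sheets differ by a rotation. Were $\sigma_i=-\sigma_1$, the first sheet would satisfy $H+P=-H+P=0$, contrary to Step 4. So $\sigma_i=\sigma_1$, the rotation lies in $\Gamma$, and $w_i=w_1$. Now \eqref{same} gives $w_1=0$ on a ball. By unique continuation $\psi\equiv0$, a contradiction.
\end{proof}

\section{Closed initial data sets without MOTS}\label{closed}

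\begin{proof}[Proof of Theorem~\ref{torus}]
We prescribe the quadratic form $Q=(\tr K)g-K$, which determines $K$ and satisfies $P(\nu)=Q(\nu,\nu)$. We begin with curves in $T^2=(\R/2\pi\mathbb Z)^2$, with coordinates $(x,y)$. Write $\nu=(\sin\alpha,-\cos\alpha)$ and, for $R\ne0$ and small $\delta\ne0$, let
\[
Q(\nu,\nu)=-R^{-1}(1+\delta q),\qquad q=\sin x+\cos x\sin2\alpha .
\]
Along a solution of $(*)$ the angle $\alpha$ is strictly monotone, and
\[
\frac{dx}{d\alpha}=\frac{R\cos\alpha}{1+\delta q},\qquad\frac{dy}{d\alpha}=\frac{R\sin\alpha}{1+\delta q}.
\]
If $x=x_0$ at $\alpha=0$, then $x=x_0+R\sin\alpha+O(\delta)$. The displacements over $0\le\alpha\le2\pi$ are therefore
\[
\Delta x=\delta c_1\sin x_0+O(\delta^2),\qquad\Delta y=-\delta c_2\cos x_0+O(\delta^2),
\]
where
\[
c_1=2R\int_0^{2\pi}\cos^2\alpha\sin\alpha\sin(R\sin\alpha)\,d\alpha,\quad c_2=R\int_0^{2\pi}\sin\alpha\sin(R\sin\alpha)\,d\alpha.
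\]
These are analytic functions of $R$, positive for small $R\neq0$. So we can choose $R$ with $c_1c_2\ne0$ and with $-1/R$ as close to $n\lambda$ as we wish.

The circle diffeomorphism $x_0\mapsto x_0+\Delta x$ then has exactly two fixed points, near $0$ and $\pi$, and no other periodic points. A closed solution corresponds to a fixed point with $\Delta y\in2\pi\mathbb Q$. At each fixed point $\Delta y=\mp c_2\delta+O(\delta^2)$ is a non-constant analytic function of $\delta$. For all but countably many small $\delta$, there is thus no closed solution.

Now suppose that $(T^m,g,Q)$, $m\ge2$, has no closed immersed MOTS. On $T^m\times S^1$ take the form $Q-R^{-1}dz^2$. A closed invariant MOTS would meet $\{z=0\}$ in a closed MOTS of $T^m$, so there is none. By Theorem~\ref{inherit} with $U=T^{m+1}$, an arbitrarily small perturbation has no closed immersed MOTS.

By induction we obtain such data on $T^{n+1}$ with $K$ arbitrarily close to $-(nR)^{-1}g$. The dominant energy condition holds strictly for this last tensor, hence for all nearby ones.
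\end{proof}

\section{A black hole without a smooth inner horizon}\label{bh}

By Theorem~\ref{inherit}, we only need to control surfaces of revolution. The interior of the black hole will be a nearly cylindrical region, closed off by folding a cross-section onto a disc. We choose $K$ so that nearly horizontal sheets with opposite normals bend in opposite directions. A surface of revolution that turns around near the axis is then forced to cross itself.

On $S^2\times\R$ let $g_0=dx^2+\cos^2x\,d\varphi^2+dt^2$, where $|x|\le\pi/2$ is the latitude. The oblate spheroidal coordinate map
\[
(x,\varphi,t)\mapsto(\cosh t\cos x\cos\varphi,\ \cosh t\cos x\sin\varphi,\ \sinh t\sin x)
\]
identifies $\R^3$ with the quotient by $(x,t)\mapsto(-x,-t)$. It is a double cover branched along the \emph{ring} $\{x=t=0\}$. Near the ring, $w=(x+it)^2$ and $\varphi$ are smooth coordinates on $\R^3$. The metric $g_0$ descends to $\R^3$, with cone angle $\pi$ along the ring. Throughout, $\kappa>0$ is a small parameter and $a=\kappa^2$.

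\medskip
\noindent{\bf Smoothing the ring.}
Let
\[
m=\sqrt{|w|^2+a^2},\qquad X=\tfrac12(m+\operatorname{Re}w),\qquad\tau=\tfrac12(m-\operatorname{Re}w),
\]
and, with $\rho=\cos\sqrt X$,
\[
\tilde g_a=\gamma+\rho^2d\varphi^2,\qquad\gamma=\frac{|dw|^2}{4m}.
\]
For $a=0$ we have $X=x^2$, $\tau=t^2$ and $\tilde g_0=g_0$. The $\gamma$-Hessian of a function $f$ has eigenvalues $8m(f_{w\bar w}\pm|f_{ww}+m_wf_w/m|)$. Using this we find, with respect to $\gamma$:
\begin{itemize}
\item the Gauss curvature is $4a^2/m^3$;
\item $\nabla^2m=2(1+a^2/m^2)\gamma$ and $\Delta X=2(1+a^2/m^2)$;
\item $\nabla^2\tau$ has eigenvalues $1+a^2/m^2\pm|w|/m\in(0,3]$;
\item $\la\nabla\tau,\nabla X\ra=-a^2/m$, and $|\nabla m|^2,|\nabla X|^2,|\nabla\tau|^2\le4m$.
\end{itemize}
The $\tilde g_a$-Hessian of $f(w)$ has the further eigenvalue $\la\nabla f,\nabla\log\rho\ra$, and the scalar curvature of $\tilde g_a$ is $8a^2/m^3-2\Delta\rho/\rho$. Since $d\rho/dX=-\frac12+O(X)$, we can fix $r_0<\frac1{10}$ such that for all small $a>0$ the following hold on the tube $\mathcal T=\{|w|\le r_0\}$:
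\begin{equation}\label{tube}
R_{\tilde g_a}\ge1,\qquad\nabla^2\tau>0,\qquad\tr_\Pi\nabla^2m>|\nabla m|\ \text{ for all $2$-planes }\Pi.
\end{equation}

Using a fixed cut-off function of $|w|$, let $g_a$ equal $\tilde g_a$ on $\mathcal T$ and $g_0$ for $|w|\ge2r_0$. Then $g_a=g_0+O(a^2)$ smoothly on compact sets away from the ring, and $R_{g_a}\ge1$.

We also extend $\tau$. Away from the ring, $\tau=t^2+a^2/(4|w|)+O(a^4)$. Choose a smooth invariant function $G$ on the complement of the ring such that $G=1/(4|w|)$ for $|w|\le2r_0$, $G=0$ for $|t|\ge1$, and $\Delta_{S^2}G>0$ on $\{t=0\}$. This is possible because $\cos x\,\partial_x(1/(4x^2))$ is negative with positive derivative for small $x>0$, and can be continued with positive derivative so as to equal $-c\cos^2x$ near $\pi/2$. Cutting off the $O(a^4)$ term, we obtain a smooth invariant function $\Phi$ with
\[
\Phi=\tau\text{ on }\mathcal T,\qquad\Phi=t^2+a^2G+O(a^4)\text{ off }\mathcal T,\qquad\Phi=t^2\text{ for }|t|\ge1.
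\]

\medskip
\noindent{\bf The metric.}
Let $q(t)$ be smooth, even, and non-decreasing for $t\ge0$, with $q=\kappa^2$ on $[0,4]$, $q=\frac18$ on $[5,8]$ and $q=\frac14$ on $[9,\infty)$. Let $\psi''=q\psi$, $\psi(0)=1$, $\psi'(0)=0$, and put $\ell=\psi'/\psi$. From $\ell'=q-\ell^2$ we see that $|\ell|<\sqrt q$ and $\ell'>0$. Moreover $\ell=\kappa\tanh\kappa t$ for $|t|\le4$, and $\ell\ge c_*>0$ for $t\ge6$, with $c_*$ independent of $\kappa$. Define
\[
g=\psi(\sqrt\Phi)^4g_a.
\]
This is smooth, since $\cosh(\kappa\sqrt\Phi)$ is an entire function of $\Phi$.

For $|t|\le1$ the gradient and Hessian of $\Phi$ are bounded uniformly in $a$, so $R_g\ge\frac12$ there for small $\kappa$. For $|t|\ge1$ we have $R_g=\psi^{-4}(2-8q)$. Thus $R_g\ge0$, and on $\{|t|\le8\}$ it has a positive lower bound independent of $\kappa$. For $t\ge9$ we have $\psi=A\exp(t/2)+B\exp(-t/2)$ with $A,B>0$, so $g$ is a Schwarzschild metric with isotropic radius $\exp t$.

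\begin{Lemma}\label{nomin}
For small $\kappa$, $(\R^3,g)$ contains no closed minimal surface.
\end{Lemma}
\begin{proof}
At a maximum of $\Phi$ on such a surface, the tangent plane $\Pi$ is orthogonal to $\nabla\Phi$, and the trace of the $g$-Hessian of $\Phi$ over $\Pi$ is non-positive. In terms of $g_a$ this reads
\begin{equation}\label{max}
\tr_\Pi\nabla^2\Phi+4\,\frac{d\log\psi(\sqrt\Phi)}{d\Phi}\,|\nabla\Phi|^2\le0.
\end{equation}
This is false on $\mathcal T$ by \eqref{tube}, and clearly false for $|t|\ge1$. On the remaining region let $\vartheta$ be the norm of $dt|_\Pi$. As $\nabla^2(t^2)=2dt^2+O(a^2|t|)$, the choice of $G$ gives
\[
\tr_\Pi\nabla^2\Phi\ge2\vartheta^2+a^2(2c-C\vartheta-C|t|)-Ca^4,\qquad c>0.
\]
The left side of \eqref{max} is therefore at least $\kappa^4(c-C|t|)+\kappa^2t^2$, which is positive for small $\kappa$.
\end{proof}

\medskip
\noindent{\bf The second fundamental form.}
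Fix an even function $v(x)$, supported in $\{\frac12<|x|<1\}$ and small in $C^3$, which \emph{takes both signs}. Let $b=\sqrt{1+|\nabla v|^2}$ and $p_0=\dvg_{S^2}(\nabla v/b)$. Let $\chi(t)$ be an even cut-off function, equal to $1$ for $|t|\le6$ and to $0$ for $|t|\ge7$. Writing $\psi$ for $\psi(\sqrt\Phi)$, set
\[
K=\tfrac12p\,g,\qquad p=\psi^{-2}\chi\Bigl(p_0-\frac{4\ell(2+v)}b\Bigr),
\]
so that $P=p$. Since $\|K\|_{C^1}\le C(\|v\|_{C^3}+\kappa^2)$, the dominant energy condition holds, strictly on $\{|t|\le8\}$, if $v$ and $\kappa$ are small. We also require $|v|<\frac14$, $b<2$ and $|p_0|<c_*$. From now on $v$ is fixed.

For $\sigma=\pm1$ let $\Sigma^\sigma_s\subset S^2\times\R$ be the graph $t=s+\sigma v(x)$, with its upward normal. Its $g_0$-mean curvature is $-\sigma p_0$. So with respect to $g$,
\begin{equation}\label{leaf}
\psi^2(H+\sigma p)=\sigma(\chi-1)p_0+\frac4b\bigl(\ell(t)-\sigma\chi\,\ell(2+v)\bigr).
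\end{equation}
This is exact for $|t|\ge1$. For $|t|\le1$ it holds up to $O(\kappa^4)$, on compact sets away from the ring.

For small $\kappa$ it follows that $\Sigma_{\rm out}:=\Sigma^+_2$ is a strictly stable MOTS and that $\Sigma^+_{3/2}$ is outer trapped. Also, $H+\sigma p>0$ on every $\Sigma^\sigma_s$ with $s\ge2$ other than $\Sigma_{\rm out}$.

\medskip
\noindent{\bf Surfaces of revolution.}
Near the axis let $r=\frac\pi2-|x|$. We write the $g_0$-unit tangent of a profile curve as $(r',t')=(\cos\alpha,\sin\alpha)$, and put $J=\sin r\sin\alpha$.

\begin{Lemma}\label{axis}
Let $\gamma_j$ be a component, in $\{r\le\frac12\}$, of the profile curve of a smooth closed invariant surface. Suppose that the $g_0$-mean curvature $H_0$ tends to zero uniformly on $\gamma_j$, and that $\inf_{\gamma_j}|J|\to0$. Then $\sup_{\gamma_j}|J|\to0$, and the oscillation of $t$ on $\gamma_j$ tends to zero. For large $j$, either $\gamma_j$ joins $\{r=\frac12\}$ to the axis with $r'\ne0$, or both of its ends lie on $\{r=\frac12\}$.
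\end{Lemma}
\begin{proof}
We have $\alpha'+\cot r\sin\alpha=\pm H_0$, so $J'=\pm H_0\,r'\sin r$. Where $r'=0$ we get $r''\ge\cot r-|H_0|>0$. Hence $r$ has at most one critical point, a minimum. This gives the alternative, and also $\sup|J|\to0$.

Let $r_*\ge0$ be the minimum of $r$. On each monotone piece $|J|\le\sin r_*+\frac12(\sin r-\sin r_*)$ for large $j$. So $1-|\sin\alpha|\ge c(r-r_*)$ and $|dt/dr|\le C(r-r_*)^{-1/2}$. Since also $dt/dr\to0$ uniformly where $r$ is bounded away from zero, the oscillation of $t$ tends to zero.
\end{proof}

\begin{Lemma}\label{unique}
For small $\kappa$, the only closed connected embedded invariant MOTS of $(\R^3,g,K)$ is $\Sigma_{\rm out}$.
\end{Lemma}
\begin{proof}
Suppose that there is another one, $S_\kappa$, for a sequence $\kappa\to0$. We give it the outward normal, so that $H+\sigma p=0$ for a sign $\sigma$, which we may assume fixed. Let $s_\kappa$ be the maximum of $|t|-\sigma v(x)$ on $S_\kappa$, attained at $y_\kappa$. Away from the ring we lift $S_\kappa$ to $S^2\times\R$, taking $t(y_\kappa)\ge0$. Then
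\begin{equation}\label{slab}
|t|\le s_\kappa+\sigma v(x)\quad\text{on }S_\kappa.
\end{equation}
If $y_\kappa$ is not on the ring, $S_\kappa$ touches $\Sigma^\sigma_{s_\kappa}$ from below at $y_\kappa$. Its normal there points upward, because the vertical ray above $y_\kappa$ misses $S_\kappa$. Hence
\begin{equation}\label{top}
H+\sigma p\le0\quad\text{on }\Sigma^\sigma_{s_\kappa}\text{ at }y_\kappa.
\end{equation}
If $s_\kappa\ge2$, this forces $\Sigma^\sigma_{s_\kappa}=\Sigma_{\rm out}$, and $S_\kappa=\Sigma_{\rm out}$ by the strong maximum principle. So $s_\kappa<2$. We may assume that $s_\kappa\to s$ and $y_\kappa\to y$.

On $\{|t|\le3\}$, away from the ring and the axis, the equation of the profile curves converges smoothly to the second order ODE $H_0+\sigma p_0=0$. For each constant $h$ this ODE has the two solutions
\begin{equation}\label{two}
t=h+\sigma v(x)\ \text{ (upward normal)},\qquad t=h-\sigma v(x)\ \text{ (downward normal)}.
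\end{equation}
We will use continuous dependence on initial data repeatedly. On $\mathcal T$ and on $\{r\le\frac12\}$ we have $v=0$, and the $g_a$-mean curvature of $S_\kappa$ is $O(\kappa^2)$.

\smallskip
\noindent{\bf Claim 1:} $y$ is not on the ring.

Otherwise $s=0$. By \eqref{tube}, applied at a maximum of $m$, the surface $S_\kappa$ is not contained in $\mathcal T$. So it meets $\partial\mathcal T$. Near $\partial\mathcal T$ we have $|t|\le s_\kappa\to0$ by \eqref{slab}. A subsequence of the profile curves therefore converges there to a piece of $\{t=0\}$. The limit continues as one of the curves \eqref{two} with $h=0$. This contradicts \eqref{slab} at points where $\sigma v<0$.

\smallskip
\noindent{\bf Claim 2:} The profile curve through $y_\kappa$ contains an arc converging smoothly to $t=s+\sigma v(x)$, $|x|\le\frac\pi2-\frac12$, with upward normal. Moreover $s>0$.

If $y$ is off the axis, the position and normal at $y_\kappa$ converge to those of the graph $t=s+\sigma v(x)$. If $y$ is on the axis, then $J(y_\kappa)=0$. By Lemma~\ref{axis}, the curve then runs from $y_\kappa$ to $r=\frac12$ with $r'>0$, and arrives at height $s+o(1)$, almost horizontally and with upward normal. In either case the curve follows the graph over $\frac12\le|x|\le1$ on at least one side of $x=0$. By \eqref{slab}, $s+\sigma v\ge0$ there, so $s>0$. The graph thus misses the ring, and the convergence extends across $x=0$.

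\smallskip
\noindent{\bf Claim 3:} At both ends this arc continues to the axis with $r'\ne0$.

If not, then by Lemma~\ref{axis} it returns to $r=\frac12$ at height $s+o(1)$, almost horizontally. It now travels in the opposite direction, so its normal points downward, and it goes on to follow $t=s-\sigma v(x)$. Since $v$ changes sign, it crosses the arc of Claim 2. This contradicts embeddedness.

\smallskip
The curve therefore generates a sphere in $S^2\times\R$ that has upward normal and stays a fixed distance from the ring. If $\sigma=-1$, then \eqref{leaf} is at least $c\kappa^2-O(\kappa^4)>0$ at $y_\kappa$, contradicting \eqref{top}.

If $\sigma=1$, let $s'<2$ be the minimum of $t-v$ on the sphere. The sphere touches $\Sigma^+_{s'}$ from above, so $H+p\ge0$ on $\Sigma^+_{s'}$ at the point of contact. But the right side of \eqref{leaf} is $\frac4b(\ell(s'+v)-\ell(2+v))<0$. Where $|t|\le1$ it is at most $-c\kappa^2$, which dominates the error term. This contradiction proves the lemma.
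\end{proof}

\begin{proof}[Proof of Theorem~\ref{hole}]
Fix a small $\kappa$ and apply Theorem~\ref{inherit} with $U=\{|t|<8\}$. Replace $K$ by $K_Y$, where $Y$ is in the residual set and is so small that the dominant energy condition persists. This gives (i).

Outside $U$ we have $K_Y=0$, and the spheres $\{|t|={\rm const}\}$ are strictly mean convex. So every closed MOTS lies in $U$ and is therefore invariant. By \eqref{thetaY} and Lemma~\ref{unique}, the only embedded one is $\Sigma_{\rm out}$. It remains strictly stable, since $\theta^+$ is unchanged on the surfaces $\Sigma^+_s$. This gives (ii).

For (iii) let $\Omega=\{|t|\le10\}$ and let $D$ be the domain bounded by $\Sigma^+_{3/2}$. By Lemma~\ref{nomin}, Theorem~\ref{exist} applies. Let $(V,E)$ be a weak MOTS whose support is a smooth embedded surface. The mean curvature of this surface agrees a.e.\ with that of $V$ \cite{Me}. Each component is therefore a MOTS if it lies in $\partial^*E$, and minimal otherwise. By Lemma~\ref{nomin} and (ii), the support is $\Sigma_{\rm out}$ and $E$ is the region it encloses. Hence $D\subset E$.
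\end{proof}

\begin{Remark}\label{touch}
Variational min-max solutions may touch themselves \cite{ZZ2}, but allowing this does not restore existence. Theorem~\ref{inherit} applies to immersions. In Lemma~\ref{unique}, embeddedness served only to find a maximum point $y_\kappa$ with upward normal and to exclude the crossing in Claim 3. Both properties pass to $C^1$ limits. So $\Sigma_{\rm out}$ is also the only closed connected immersed MOTS that is a $C^1$ limit of embeddings.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem{Al2} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986).
\bibitem{Am} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976).
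\bibitem{AMS} L. Andersson, M. Mars and W. Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. 12 (2008).
\bibitem{AM} L. Andersson and J. Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. 290 (2009).
\bibitem{BW} C. Bellettini and N. Wickramasekera, \emph{The inhomogeneous Allen--Cahn equation and the existence of prescribed-mean-curvature hypersurfaces}, arXiv:2010.05847.
\bibitem{BCM} I. Booth, G. Cox and J. Margalef-Bentabol, \emph{Symmetry and instability of marginally outer trapped surfaces}, arXiv:2311.02063.
\bibitem{BCO} I. Booth, G. Cox and C. M. Okpala, \emph{Black hole evolutions: Lessons from bifurcation theory}, arXiv:2605.30458.
\bibitem{BM} T. Bourni and K. Moore, \emph{Null mean curvature flow and outermost MOTS}, J. Differential Geom. 111 (2019).
\bibitem{E} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009).
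\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{HW} O. Hershkovits and B. White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, Comm. Anal. Geom. 31 (2023).
\bibitem{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. 10 (2000).
\bibitem{Me} U. Menne, \emph{Second order rectifiability of integral varifolds of locally bounded first variation}, J. Geom. Anal. 23 (2013).
\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{P} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton University Press, 1981.
\bibitem{PK} D. Pook-Kolb, O. Birnholtz, B. Krishnan and E. Schnetter, \emph{Self-intersecting marginally outer trapped surfaces}, Phys. Rev. D 100 (2019).
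\bibitem{RS} H. Roesch and J. Scheuer, \emph{Mean curvature flow in null hypersurfaces and the detection of MOTS}, Comm. Math. Phys. 390 (2022).
\bibitem{RT} M. R\"oger and Y. Tonegawa, \emph{Convergence of phase-field approximations to the Gibbs--Thomson law}, Calc. Var. 32 (2008).
\bibitem{Sc} R. Sch\"atzle, \emph{Lower semicontinuity of the Willmore functional for currents}, J. Differential Geom. 81 (2009).
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981).
\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965).
\bibitem{We} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. 198 (2023).
\bibitem{W00} B. White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 13 (2000).
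\bibitem{W16} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. 102 (2016).
\bibitem{Wi} C. Williams, \emph{On blow-up solutions of the Jang equation in spherical symmetry}, arXiv:0910.2863.
\bibitem{ZZ1} X. Zhou and J. J. Zhu, \emph{Min-max theory for constant mean curvature hypersurfaces}, Invent. Math. 218 (2019).
\bibitem{ZZ2} X. Zhou and J. J. Zhu, \emph{Existence of hypersurfaces with prescribed mean curvature I -- generic min-max}, Camb. J. Math. 8 (2020).
\end{thebibliography}

\end{document}
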